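\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Complex radial potentials]{A short proof of the eigenvalue bound\\ for complex radial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Simon proved that the eigenvalues of $-\Delta+V$ in $L^2(\R^\nu)$, $\nu\geq2$, with a complex radial potential satisfy $|E|^\gamma\leq C\int|V|^{\gamma+\nu/2}\,dx$ for $0<\gamma<\nu/2$. We give a short proof of this theorem in its general mixed norm form, positive eigenvalues included. It needs neither uniform asymptotics of Bessel functions nor uniform Sobolev inequalities. It also yields the Lorentz space bound at $\gamma=\nu/2$, with an explicit constant.
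\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the inequality
\begin{equation}\label{eq:ls}
|E|^\gamma\leq C_{\gamma,\nu}\int_{\R^\nu}|V|^{\gamma+\nu/2}\,dx
\end{equation}
for an eigenvalue $E$ of the Schr\"odinger operator $-\Delta+V$ in $L^2(\R^\nu)$ with complex $V$. All our potentials lie in $L^q(\R^\nu)$ for some $\nu/2<q<\infty$, and $-\Delta+V$ is the $m$-sectorial operator with form domain $H^1(\R^\nu)$.

For $\nu=1$ and $\gamma=1/2$, inequality \eqref{eq:ls} is due to Abramov, Aslanyan and Davies \cite{AAD}. For $\nu\geq2$, $0<\gamma\leq\nu/2$ and $E\notin[0,\infty)$ it was conjectured by Laptev and Safronov \cite{LS}. Frank \cite{F} confirmed the conjecture for $\gamma\leq1/2$, using the uniform Sobolev inequalities of Kenig, Ruiz and Sogge \cite{KRS}, and B\"ogli and Cuenin \cite{BC} refuted it for $\gamma>1/2$. Radial potentials behave better. Frank and Simon \cite{FS} showed that for them \eqref{eq:ls} holds for all $0<\gamma<\nu/2$ and all eigenvalues. More generally, it holds for every potential once $|V(x)|$ is replaced by its essential supremum over the sphere of radius $|x|$.

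\medskip

We give short proofs, in all dimensions $\nu\geq2$, of the following results.
\begin{enumerate}
\item[(A)] The theorem just described \cite[Theorem 4.1]{FS}; see Theorem \ref{main}.
\item[(B)] Its Lorentz space version at $\gamma=\nu/2$ \cite[Theorem 4.2]{FS}, now with an explicit constant; see Theorem \ref{endpoint}.
\item[(C)] The corresponding resolvent bounds \cite[Theorems 4.3 and 4.4]{FS}; see Theorem \ref{res} and Corollary \ref{mixed}.
\end{enumerate}
The counterexamples in \cite{FS}, and the stronger bounds there for non-radial potentials with $\gamma\leq1/2$, are not considered here.

The proof of (A) in \cite{FS} starts from WKB bounds of Barcel\'o, Ruiz and Vega \cite{BRV}, which describe the Bessel and Hankel functions $J_\mu$ and $H^{(1)}_\mu$ in five regions, uniformly in $\mu$. Single and double integrals of these functions are estimated region by region, and \cite{KRS} is used in passing to complex energies. For (B), the main theorem of \cite{BRV} is quoted. Cuenin and Keedle-Isack \cite{CK} later obtained resolvent bounds in Schatten classes by an $\epsilon$-removal argument, starting from the same Bessel estimates.

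\medskip

We replace all of this by one pointwise bound on the partial wave Green function. In its basic form it reads
\begin{equation}\label{eq:key}
\frac\pi2\,\bigl|J_\mu(kr)H^{(1)}_\mu(ks)\bigr|\leq|k^2r^2-\mu^2|^{-1/4}\,|k^2s^2-\mu^2|^{-1/4}\,,\qquad r\leq s\,,\ \im k>0\,.
\end{equation}
The right side is a function of $r$ times the same function of $s$. The Hilbert--Schmidt norm of each partial wave of the Birman--Schwinger operator is therefore bounded by a single integral, as in the one-dimensional argument of \cite{AAD}, and H\"older's inequality finishes the proof. This is done in Section \ref{sec:bounds}.

Inequality \eqref{eq:key} is proved from scratch in the appendix. The point is that $J_\mu$ and $H_\mu^{(1)}$ need not be estimated separately below the turning point, where one is exponentially small and the other exponentially large. Monotonicity reduces \eqref{eq:key} to the diagonal, and there the Wronskian controls the product. Above the turning point we use Nicholson's formula for $|H^{(1)}_\mu|^2$, whose short verification is included.

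\medskip

Several ingredients are borrowed. Separation of variables is used in this problem in \cite{BRV,FS}. The appeal to the Phragm\'en--Lindel\"of principle and the approximation argument for positive eigenvalues follow \cite{FS}. The first two parts of Lemma \ref{hankel} are classical \cite[\S13.74]{W}, and the verification of Nicholson's formula is that of Wilkins \cite{Wi}. The shape of \eqref{eq:key} is the one WKB theory predicts. For related bounds on $J_\mu$ alone see Krasikov \cite{Kr}, and for earlier bounds on partial wave Green functions see Martin \cite{M}. Our contribution is the elementary derivation of \eqref{eq:key} and its use for (A)--(C).

\section{Bounds for $0<\gamma\leq\nu/2$}\label{sec:bounds}

\subsection{Eigenvalue bounds}

Let $\nu\geq2$. For a measurable $V:\R^\nu\to\C$ we put
$$
v(r):=\|V(r\,\cdot)\|_{L^\infty(\Sph^{\nu-1})}
$$
and regard $v$ also as a radial function on $\R^\nu$, so that $|V|\leq v$ almost everywhere. In the next two theorems the right side is assumed to be finite.

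\begin{theorem}\label{main}
Let $0<\gamma<\nu/2$. Every eigenvalue $E\in\C$ of $-\Delta+V$ satisfies
$$
|E|^\gamma\leq C_{\gamma,\nu}\int_0^\infty v(r)^{\gamma+\nu/2}\,r^{\nu-1}\,dr\,.
$$
\end{theorem}

For the endpoint, let $\rho(\tau)$ be the radius of a ball with the same volume as $\{x\in\R^\nu: v(|x|)>\tau\}$. Then $\int_0^\infty\rho(\tau)\,d\tau$ is a constant multiple of the norm of $v$ in the Lorentz space $L^{\nu,1}(\R^\nu)\subset L^\nu(\R^\nu)$.

\begin{theorem}\label{endpoint}
Every eigenvalue $E\in\C$ of $-\Delta+V$ satisfies
$$
|E|^{1/2}\leq\sqrt2\int_0^\infty\rho(\tau)\,d\tau\,.
$$
\end{theorem}

In both cases $v\in L^q(\R^\nu)$ for some $\nu/2<q<\infty$. By the Sobolev embedding, multiplication by $v^{1/2}$ is then bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. Hence
$$
K(z):=v^{1/2}(-\Delta-z)^{-1}v^{1/2}\,,\qquad z\in\C\setminus[0,\infty)\,,
$$
is a bounded operator in $L^2(\R^\nu)$. The two theorems come from estimates on its norm.

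\begin{theorem}\label{res}
Let $v\geq0$ be radial and $z\in\C\setminus[0,\infty)$. Whenever the right side is finite,
\begin{align}
\|K(z)\|&\leq C_{q,\nu}\,|z|^{\nu/(2q)-1}\,\|v\|_{L^q(\R^\nu)}\,,\qquad\nu/2<q<\nu\,,\label{eq:resq}\\
\|K(z)\|&\leq\sqrt2\,|z|^{-1/2}\int_0^\infty\rho(\tau)\,d\tau\,.\label{eq:resend}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{endpoint}]
We may assume $E\neq0$. Let $\psi\in H^1$ be an eigenfunction and write $V\psi=v^{1/2}\phi$ with $|\phi|\leq v^{1/2}|\psi|$. Note that $v^{1/2}\psi\neq0$, because $-\Delta$ has no eigenvalues. For $z\notin[0,\infty)$ the function $\psi_z:=(-\Delta-z)^{-1}(-\Delta-E)\psi$ satisfies $v^{1/2}\psi_z=-K(z)\phi$, so
$$
\|v^{1/2}\psi_z\|_2\leq\|K(z)\|\,\|v^{1/2}\psi\|_2\,.
$$
If $E\notin[0,\infty)$, we take $z=E$ and find $1\leq\|K(E)\|$. If $E>0$, we take $z=E+i\epsilon$. The Fourier multiplier $(\xi^2-E)/(\xi^2-z)$ is bounded by $1$ and tends to $1$ almost everywhere as $\epsilon\to0$. Thus $\psi_z\to\psi$ in $H^1$, and $1\leq\liminf_{\epsilon\to0}\|K(E+i\epsilon)\|$. In either case the claims follow from \eqref{eq:resq} with $q=\gamma+\nu/2$ and from \eqref{eq:resend}.
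\end{proof}

The mixed norm resolvent bound is not needed for the eigenvalue bounds, but it follows at once. We abbreviate $X_p:=L^p(\R_+,r^{\nu-1}dr;L^2(\Sph^{\nu-1}))$.

\begin{corollary}\label{mixed}
For $2\nu/(\nu+2)<p<2\nu/(\nu+1)$ and $z\in\C\setminus[0,\infty)$,
$$
\|(-\Delta-z)^{-1}\|_{X_p\to X_{p'}}\leq C_{p,\nu}\,|z|^{-\nu/2+\nu/p-1}\,.
$$
\end{corollary}

\begin{proof}
Let $f_1,f_2\in C_0^\infty(\R^\nu)$ have norm one in $X_p$. Put $F(r):=\sum_{n=1}^2\|f_n(r\,\cdot)\|_{L^2(\Sph^{\nu-1})}$, $v:=F^{2-p}$ and $q:=p/(2-p)\in(\nu/2,\nu)$. Then $\int v^qr^{\nu-1}dr$ and $\|v^{-1/2}f_n\|_2^2$ are at most $\int F^pr^{\nu-1}dr\leq2^p$. Hence $|(f_1,(-\Delta-z)^{-1}f_2)|\leq2^p\|K(z)\|$, and we conclude by \eqref{eq:resq}, density and duality.
\end{proof}

\subsection{Proof of Theorem \ref{res}}

For $0<\theta\leq1/2$ let
$$
w_\theta(\zeta):=\min\bigl\{|\zeta|^{-\theta},\,|\zeta|^{-1/2}\bigr\}\,.
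$$
This is the weight $|\zeta|^{-1/2}$ with its singularity softened.

\begin{proposition}\label{hs}
Let $0\leq v\in L^q(\R^\nu)$ be radial, $\nu/2<q<\infty$, and let $z\in\C\setminus[0,\infty)$. Then, for $0<\theta\leq1/2$,
\begin{equation}\label{eq:hs}
\|K(z)\|\leq C_\theta\,\sup_{\mu\geq0}\int_0^\infty v(r)\,w_\theta(|z|r^2-\mu^2)\,r\,dr\,,
\end{equation}
where $C_\theta$ depends only on $\theta$, and $C_{1/2}=1$.
\end{proposition}

\begin{proof}
Write $z=k^2$ with $\im k>0$. Since $v$ is radial, the decomposition into spherical harmonics turns $K(z)$ into an orthogonal sum of operators in $L^2(\R_+,r^{\nu-1}dr)$. For harmonics of degree $l\in\N_0$ the summand has the symmetric kernel
$$
\frac{i\pi}2\,\sqrt{v(r)v(s)}\;(rs)^{1-\nu/2}J_\mu(kr)H^{(1)}_\mu(ks)\,,\qquad r\leq s\,,
$$
with $\mu=l+(\nu-2)/2\in\{0\}\cup[1/2,\infty)$. By Proposition \ref{bessel}, the square of its Hilbert--Schmidt norm is at most
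$$
C_\theta^2\int_0^\infty\!\!\int_0^\infty v(r)v(s)\,w_\theta(zr^2-\mu^2)\,w_\theta(zs^2-\mu^2)\,rs\,dr\,ds\,.
$$
This double integral is the square of a single one, and $|zr^2-\mu^2|\geq\bigl||z|r^2-\mu^2\bigr|$. As $\|K(z)\|$ is the supremum of the norms of the summands, \eqref{eq:hs} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
For \eqref{eq:resq} we put
$$
\delta:=1-\frac\nu{2q}\in(0,1/2)\,,\qquad\sigma:=1-\delta q'=\frac{(\nu-2)(q'-1)}2\geq0\,,\qquad w:=w_{\delta/2}\,.
$$
By H\"older's inequality for the measure $r^{\nu-1}dr$ and the substitution $t=|z|r^2$, the integral in \eqref{eq:hs} with $\theta=\delta/2$ is at most
$$
|z|^{-\delta}\left(\int_0^\infty v^q\,r^{\nu-1}\,dr\right)^{1/q}\left(\frac12\int_0^\infty w(t-\mu^2)^{q'}\,t^{-\sigma}\,dt\right)^{1/q'}.
$$
Where $|t-\mu^2|\geq t$ we use $w(t-\mu^2)\leq w(t)$, and elsewhere we use $t^{-\sigma}\leq|t-\mu^2|^{-\sigma}$. This gives, for every $\mu$,
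$$
\int_0^\infty w(t-\mu^2)^{q'}\,t^{-\sigma}\,dt\leq3\int_0^\infty w(t)^{q'}\,t^{-\sigma}\,dt=3\int_0^\infty\min\{t^{\delta/2},t^{\delta-1/2}\}^{q'}\,\frac{dt}t\,.
$$
The last integral is finite because $0<\delta<1/2$. This proves \eqref{eq:resq}.

For \eqref{eq:resend} we take $\theta=1/2$ in \eqref{eq:hs} and obtain
\begin{equation}\label{eq:twosided}
\|K(z)\|\leq|z|^{-1/2}\sup_{R\geq0}\int_0^\infty\frac{v(r)\,r\,dr}{|r^2-R^2|^{1/2}}=|z|^{-1/2}\sup_{R\geq0}\int_0^\infty\!\!\int_{A_\tau}\frac{dt\,d\tau}{2|t-R^2|^{1/2}}\,,
\end{equation}
where $A_\tau:=\{t>0:v(\sqrt t)>\tau\}$. Among sets of measure $|A_\tau|$, the inner integral is largest for the interval centered at $R^2$, where it equals $(2|A_\tau|)^{1/2}$. Since $t^{\nu/2-1}$ is non-decreasing, we also have $\rho(\tau)^\nu=\frac\nu2\int_{A_\tau}t^{\nu/2-1}dt\geq|A_\tau|^{\nu/2}$. So the inner integral is at most $\sqrt2\,\rho(\tau)$, which proves \eqref{eq:resend}.
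\end{proof}

\begin{remark}
The main theorem of \cite{BRV} is \eqref{eq:twosided} with an unspecified constant and with the $r$-integral restricted to $r>R$. We neither use nor recover this one-sided form.
\end{remark}

\appendix

\section{A bound on Bessel functions}

We suppress the order $\mu\geq0$ from the notation and put
$$
j:=\sqrt{\pi/2}\,J_\mu\,,\qquad h:=\sqrt{\pi/2}\,H^{(1)}_\mu\,.
$$
It remains to prove the following bound, which for $\theta=1/2$ is \eqref{eq:key}.

\begin{proposition}\label{bessel}
For $0<\theta\leq1/2$ there is a constant $C_\theta$, with $C_{1/2}=1$, such that for all $\mu\in\{0\}\cup[1/2,\infty)$, $0<r\leq s$ and $\im k>0$,
$$
|j(kr)h(ks)|^2\leq C_\theta^2\;w_\theta(k^2r^2-\mu^2)\,w_\theta(k^2s^2-\mu^2)\,.
$$
\end{proposition}

We use some textbook facts about Bessel functions of \emph{fixed} order \cite[Chapters III and VII]{W}. With $D:=x\,d/dx$, on $(0,\infty)$ we have
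\begin{equation}\label{eq:ode}
D^2h=(\mu^2-x^2)h\,,\qquad j=\re h\,,\qquad j\,Dh-h\,Dj=i\,.
\end{equation}
The functions $j,h$ are analytic in the upper half-plane and continuous up to $\R\setminus\{0\}$, where $|j|$ and $|h|$ are even. Moreover, $\zeta^{-\mu}j(\zeta)$ is entire and positive at the origin, and in the closed upper half-plane
\begin{align}
&h(\zeta)=O(|\zeta|^{-\mu})\ \text{ if }\mu>0\,,\qquad h(\zeta)=O(\ln(1/|\zeta|))\ \text{ if }\mu=0&&(\zeta\to0)\,,\label{eq:zero}\\
&h(\zeta)\sim\zeta^{-1/2}e^{i(\zeta-\pi\mu/2-\pi/4)}\,,\qquad j(\zeta)=O(|\zeta|^{-1/2}e^{\im\zeta})&&(\zeta\to\infty)\,.\label{eq:infty}
\end{align}
No uniformity in $\mu$ is required in these statements. We also use Nicholson's formula \cite[\S13.73]{W}, which is verified at the end of this appendix. With $K_0(y)=\int_0^\infty e^{-y\cosh u}\,du$, it says that for $x>0$,
\begin{equation}\label{eq:nich}
|h(x)|^2=\frac4\pi\int_0^\infty K_0(2x\sinh t)\cosh(2\mu t)\,dt\,.
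\end{equation}

\begin{lemma}\label{hankel}
\begin{enumerate}
\item If $x>\mu\geq0$, then $|h(x)|^2\leq(x^2-\mu^2)^{-1/2}$.
\item If $\mu\geq1/2$, then $x|h(x)|^2$ is non-increasing on $(0,\infty)$.
\item If $x\geq\mu\geq1/2$, then $|h(x)|^2\leq C$ with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use $\sinh t\geq t$ in \eqref{eq:nich}, insert the definition of $K_0$ and integrate in $t$ first. This gives
$$
|h(x)|^2\leq\frac2\pi\int_0^\infty\frac{x\cosh u\,du}{x^2\sinh^2u+x^2-\mu^2}=(x^2-\mu^2)^{-1/2}\,.
$$
(2) In terms of the variable $T=x\sinh t$, formula \eqref{eq:nich} becomes
\begin{equation}\label{eq:subst}
x|h(x)|^2=\frac4\pi\int_0^\infty K_0(2T)\,\frac{\cosh(2\mu t)}{\cosh t}\,dT\,.
\end{equation}
For $2\mu\geq1$ the quotient is non-decreasing in $t$, and for fixed $T$ the variable $t$ decreases as $x$ increases.

(3) From $\cosh u\geq1+u^2/2$ we get $K_0(y)\leq\sqrt{\pi/(2y)}\,e^{-y}$. Since $2x\geq2\mu\geq1$ and $\sinh t\geq t+t^3/6$, the integrand in \eqref{eq:nich} is at most $\sqrt{\pi/(2t)}\,e^{-t^3/6}$.
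\end{proof}

Below the turning point $x=\mu$ we estimate only the product of $j$ and $h$.

\begin{lemma}\label{product}
Let $\mu\geq1/2$. On $(0,\mu]$ the function $j$ is positive and increasing, and
$$
j(x)|h(x)|\leq\Bigl(\sqrt{\mu^2-x^2}+\tfrac12\Bigr)^{-1}.
$$
\end{lemma}

\begin{proof}
Both $j$ and $Dj$ are positive near $0$, and the equation $D^2j=(\mu^2-x^2)j$ keeps them positive on $(0,\mu]$. The function $(Dj)^2-(\mu^2-x^2)j^2$ tends to $0$ at the origin and has derivative $2xj^2\geq0$. Hence $Dj/j\geq\sqrt{\mu^2-x^2}$. By part (2) of Lemma \ref{hankel}, $\re(Dh/h)=D|h|/|h|\leq-1/2$. The Wronskian relation in \eqref{eq:ode} now gives
$$
\frac1{j|h|}=\left|\frac{Dj}j-\frac{Dh}h\right|\geq\frac{Dj}j-\re\frac{Dh}h\geq\sqrt{\mu^2-x^2}+\frac12\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{bessel}]
We first treat real arguments. Let $m:=j$ on $(0,\mu]$ and $m:=|h|$ on $(\mu,\infty)$. Then $|j|\leq m$. The quotient $m/|h|$ is non-decreasing: it increases on $(0,\mu]$ by the two lemmas, never exceeds $1$, and equals $1$ on $(\mu,\infty)$. Therefore, with $g:=m|h|$,
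\begin{equation}\label{eq:diag}
|j(x)h(y)|^2\leq m(x)^2|h(y)|^2\leq g(x)g(y)\qquad\text{for }0<x\leq y\,.
\end{equation}
The two lemmas show that $g(x)\leq|x^2-\mu^2|^{-1/2}$ and that, for $\mu\geq1/2$, $g$ is bounded by an absolute constant. For the single remaining order $\mu=0$ we have $g(x)=O(\ln^2x)$ as $x\to0$, by \eqref{eq:zero}. In all cases, then,
\begin{equation}\label{eq:g}
g(x)\leq C_\theta\,w_\theta(x^2-\mu^2)\,,\qquad C_{1/2}=1\,.
\end{equation}

To pass to complex $k$, we fix $\mu$, $r\leq s$ and $\alpha,\beta\in\{\theta,1/2\}$ and consider
$$
\Phi(k):=j(kr)^2\,h(ks)^2\,(\mu^2-k^2r^2)^\alpha\,(\mu^2-k^2s^2)^\beta\,,\qquad\im k>0\,.
$$
With principal branches, $\Phi$ is analytic. It is bounded near infinity by \eqref{eq:infty}, since $r\leq s$ and $\alpha+\beta\leq1$. It is bounded near $0$ by \eqref{eq:zero}; for $\mu=0$ the logarithm is absorbed by the factor $|k|^{2\alpha+2\beta}$. Its modulus extends continuously to $\R\setminus\{0\}$, where it is even and, by \eqref{eq:diag} and \eqref{eq:g}, at most $C_\theta^2$. The Phragm\'en--Lindel\"of principle for bounded analytic functions gives $|\Phi|\leq C_\theta^2$ in the whole half-plane. For each $k$, the best of the four choices of $(\alpha,\beta)$ is the assertion.
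\end{proof}

For completeness we close with Wilkins' argument \cite{Wi} for Nicholson's formula.

\begin{proof}[Proof of \eqref{eq:nich}]
By \eqref{eq:ode}, the functions $h^2$, $\overline h{}^2$ and $|h|^2$ form a basis of solutions of
\begin{equation}\label{eq:third}
D(4\mu^2-D^2)N=4x^2(D+1)N\,.
\end{equation}
Let $I(x)$ be the right side of \eqref{eq:nich}, and put $y:=2x\sinh t$ and $\kappa(x,t):=K_0(y)$. The chain rule gives $(\partial_t^2-D^2)\kappa=4x^2K_0''(y)$. Applying $D$ and using the derivative of the equation $yK_0''+K_0'=yK_0$, we obtain
$$
D(\partial_t^2-D^2)\kappa=4x^2(2K_0''+yK_0''')=4x^2(D+1)\kappa\,.
$$
We multiply by $\cosh(2\mu t)$, integrate over $t>0$ and integrate by parts twice. Each $D^n\kappa$ is at most logarithmically singular at $y=0$ and decays exponentially in $y$, so $D$ commutes with the integral. There are no boundary terms, since as $t\to0$ the function $D\kappa=yK_0'(y)$ stays bounded and $\partial_tD\kappa=y^2K_0(y)\coth t$ tends to $0$. Thus $I$ solves \eqref{eq:third}, and $I=ah^2+b\overline h{}^2+c|h|^2$ with constants $a,b,c$.

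Now $xI(x)$ equals the right side of \eqref{eq:subst}, in which $\cosh(2\mu t)\leq(1+2T)^{2\mu}$ for $x\geq1$. By dominated convergence, $xI(x)\to\frac4\pi\int_0^\infty K_0(2T)\,dT=1$ as $x\to\infty$. In view of \eqref{eq:infty}, this forces $a=b=0$ and $c=1$.
\end{proof}

\end{document}
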